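\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\uv}{\underline{v}}
\newcommand{\ov}{\overline{v}}
\def\epsilon{\varepsilon}

\begin{document}

\title{\itshape On the critical aperture for the blocking of a hybrid zone by a wide opening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a weakly asymmetric Allen-Cahn equation, which models a hybrid zone of width $\epsilon$, in a cylinder of radius $r_0$ that opens into a wider one. Etheridge, Gooding and Letter showed that, as $\epsilon\to0$, the favoured type is blocked if $r_0<\rho_*=(d-1)/\nu$ and invades if $r_0>\rho_*$, where $\nu$ measures the asymmetry. We prove that for every $\epsilon$ there is an exact critical aperture $r_c$, with blocking if $r_0\le r_c$ and invasion otherwise. If the opening is abrupt and the wide cylinder has radius greater than $\rho_*$, then in every dimension $d\geq2$
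\[
r_c=\rho_*-\frac{\epsilon}{4}\log\frac{32e\rho_*}{3\epsilon}+o(\epsilon).
\]
In particular there is invasion at $r_0=\rho_*$. We obtain the corresponding expansion for conical openings of any angle, and the exact order of the correction for all other radii of the wide cylinder. The constants are determined by the diffraction of the tail of the interface at the edge of the opening.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the problem
\[
(AC_\epsilon)\qquad\begin{cases}
\partial_t u^\epsilon=\Delta u^\epsilon+\frac1{\epsilon^2}u^\epsilon(1-u^\epsilon)\big(2u^\epsilon-(1-\nu\epsilon)\big) & x\in\Omega,\ t>0,\\
\partial_n u^\epsilon=0 & x\in\partial\Omega,\ t>0,\\
u^\epsilon(0,x)=\1_{x_1\ge0} & x\in\Omega,
\end{cases}
\]
where $\nu>0$, $0<\epsilon<1/\nu$, and $n$ is the outward normal. It describes the proportion of a favoured allele in a population whose least fit members are the heterozygotes. The hybrid zone is the thin layer across which $u^\epsilon$ passes from $0$ to $1$; see \cite{EFP,EGL}. For $d\ge2$, $0<r_0<R_0<\infty$ and $\alpha\in(0,\pi/2]$, our habitat is
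\begin{equation}\label{domain}
\Omega=\{(x_1,x')\in\R\times\R^{d-1}:|x'|<H(x_1)\},\quad
H(x_1)=\begin{cases}r_0&x_1\ge0,\\ \min(R_0,\,r_0-x_1\tan\alpha)&x_1<0.\end{cases}
\end{equation}
The case $\alpha=\pi/2$, in which $H=R_0$ for $x_1<0$, is the abrupt opening of \cite{EGL}. We say that there is \emph{invasion} if $u^\epsilon(t,\cdot)\to1$ locally uniformly in $\overline\Omega$ as $t\to\infty$, and \emph{blocking} if $\sup_{t\ge0}u^\epsilon(t,x)\to0$ as $x_1\to-\infty$, uniformly in $x'$. Our aim is to find the aperture $r_0$ at which one gives way to the other.

\subsection{Known conditions for blocking}

For a fixed bistable nonlinearity, Chapuisat and Grenier \cite{CG} showed that a sudden widening can stop a front, and Berestycki, Bouhours and Chapuisat \cite{BBC} gave sufficient conditions for each outcome in general cylinders. Hamel and Zhang \cite{HZ} considered a front arriving from infinity in a smooth funnel. They proved that it either invades or is blocked, and that invasion is an open condition on the radius and the angle; they also conjectured that the outcome is monotone in these parameters. A dichotomy for perforated walls is proved in \cite{BHM}. These results do not locate the transition. Numerical thresholds in two dimensions, and an approximate model for them, are given in \cite{CCGS}.

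When $\epsilon$ is small, the hybrid zone moves approximately by mean curvature flow together with a constant normal velocity $\nu$. Blocking for this limiting flow in undulating strips was studied in \cite{MNL}. The two effects cancel on spheres of radius
\[
\rho_*=\frac{d-1}{\nu},
\]
which leads to the following result of Etheridge, Gooding and Letter.

\begin{theorem}[\cite{EGL}, Theorems 1.6 and 1.7, paraphrased]\label{thm:EGL}
Let $\alpha=\pi/2$ and fix $r_0<R_0$. If $r_0<\rho_*$, then for small $\epsilon$ the solution remains below any given power of $\epsilon$, at all times, beyond a hemisphere covering the opening. If $r_0>\rho_*$, then at any given point the solution is eventually as close to $1$ as we wish, provided $\epsilon$ is small.
\end{theorem}

For a cone, the corresponding condition for blocking is $r_0<\rho_*\sin\alpha$ \cite[Section 2.8]{EGL}. Theorem~\ref{thm:EGL} does not decide the case $r_0=\rho_*$, or any case in which $r_0\to\rho_*$ as $\epsilon\to0$, and it does not give a threshold at fixed $\epsilon$. We know of no later work that does so.

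\subsection{The critical aperture}

Our first result does not require $\epsilon$ to be small.

\begin{theorem}\label{thm:threshold}
For every $\epsilon\in(0,1/\nu)$, $R_0>0$ and $\alpha\in(0,\pi/2]$ there is $r_c=r_c(\epsilon,R_0,\alpha)\in[0,R_0)$ such that there is blocking if $r_0\le r_c$ and invasion if $r_0>r_c$. Moreover, for $R_0'>R_0$,
\begin{equation}\label{lip}
0\le r_c(\epsilon,R_0',\alpha)-r_c(\epsilon,R_0,\alpha)\le R_0'-R_0 .
\end{equation}
\end{theorem}

Here is an informal way to predict $r_c$. Measure lengths in units of $\epsilon$, so that an interface at rest is a spherical cap of radius $\rho=\rho_*/\epsilon$. Suppose that it meets the conical part of the boundary at a distance $h$ beyond the edge of the opening, at an angle that differs from a right angle by a small amount $\theta$. Elementary geometry gives
\[
\frac{r_0}{\epsilon\sin\alpha}\approx\rho-h-\rho\theta\cot\alpha-\tfrac12\rho\theta^2 .
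\]
The tilt has to be sustained by a force from the edge. The tail of the interface has size $e^{-h}$ at the edge. It is diffracted there, and has size of order $e^{-2h}$ when it returns. We shall find that the tilt this sustains is $\theta\approx A_\alpha e^{-2h}$, where
\begin{equation}\label{Aalpha}
A_\alpha=6\mu\cot\frac{\mu\pi}2,\qquad \mu=\frac{\pi}{\pi+\alpha}.
\end{equation}
Maximising $r_0$ subject to these two relations suggests our main result.

\begin{theorem}\label{thm:main}
Fix $d\ge2$, $\nu>0$ and $\alpha\in(0,\pi/2]$. As $\epsilon\to0$,
\begin{align}
r_c&=\rho_*-\frac\epsilon4\log\frac{32e\rho_*}{3\epsilon}+o(\epsilon)&&\text{if }\alpha=\pi/2,\label{step}\\
r_c&=\Big(\rho_*-\frac\epsilon2\log\frac{2eA_\alpha\rho_*\cot\alpha}{\epsilon}\Big)\sin\alpha+o(\epsilon)&&\text{if }\alpha<\pi/2,\label{cone}
\end{align}
uniformly over $R_0\ge\rho_*\sin\alpha+200\,\epsilon|\log\epsilon|$.
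\end{theorem}

Thus the case $r_0=\rho_*$ left open by Theorem~\ref{thm:EGL} is one of invasion, and so is the case $r_0=\rho_*-C\epsilon$ for any constant $C$. The coefficient of $\epsilon|\log\epsilon|$ does not depend on the dimension, and it jumps at $\alpha=\pi/2$.

\subsubsection*{Narrower domains}

For the remaining values of $R_0$, the threshold is close to $R_0$ itself, and the question becomes how small a widening is enough to block.

\begin{theorem}\label{thm:narrow}
Fix $R_0\le\rho_*\sin\alpha$. There are $c,C>0$ such that, for small $\epsilon$,
\begin{align*}
c\,\epsilon|\log\epsilon|\le R_0-r_c&\le C\epsilon|\log\epsilon|&&\text{if }R_0=\rho_*\sin\alpha,\\
c\,\epsilon\le R_0-r_c&\le C\epsilon&&\text{if }R_0<\rho_*\sin\alpha.
\end{align*}
\end{theorem}

\begin{remark}
We do not identify the best constants in Theorem~\ref{thm:narrow}. Rotational symmetry is used throughout, and we do not consider the stochastic model of \cite{EGL}.
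\end{remark}

\subsection{Outline of the paper}

Theorem~\ref{thm:threshold} is proved in Section~\ref{sec:threshold}. The main step is to show that the flow preserves monotonicity in $x_1$ and $|x'|$ jointly. This is an analytic counterpart of the order-preserving couplings of reflected Brownian motions in \cite{BB}, and it uses a boundary identity familiar from \cite{CH,Mat}.

In Section~\ref{sec:asymptotics} we construct upper and lower solutions which locate the threshold to within $o(\epsilon)$. Corrected one-dimensional profiles are a standard tool (see, for example, \cite{AHM}), as is sliding, which serves the same purpose in \cite{BBC,EGL}. Exponentially small forces on interfaces go back at least to \cite{CP}, and were studied for interfaces meeting flat parts of a boundary in \cite{AFK}. Our correction near the edge is built from the classical solution of Sommerfeld and Macdonald for diffraction by a wedge \cite{Mac}, whose properties we derive in Appendix~\ref{app}. Blocking and invasion are proved in Sections~\ref{sec:block} and~\ref{sec:inv}, and Theorem~\ref{thm:narrow} in Section~\ref{sec:narrow}.

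\section{Existence of a critical aperture}\label{sec:threshold}

\subsection{Basic results}

From now on we measure space in units of $\epsilon$ and time in units of $\epsilon^2$. Put
\[
\gamma=\nu\epsilon,\qquad\rho=\frac{d-1}\gamma,\qquad a=\frac{r_0}\epsilon,\qquad b=\frac{R_0}\epsilon,\qquad r=|x'|.
\]
The equation becomes $\partial_tu=\Delta u+f(u)$ with $f(u)=u(1-u)(2u-1+\gamma)$, whose unstable zero is $u_*=(1-\gamma)/2$. We write $u=u_{a,b}$ for the solution in the rescaled domain $\Omega=\Omega_{a,b}$. It is a function of $(t,x_1,r)$. In this section we also allow the straight cylinder $a=b$.

Solutions, and upper and lower solutions, are bounded and are understood in the weak sense. We use the standard theory of Neumann problems in Lipschitz domains: uniqueness, comparison, H\"older estimates, the Harnack inequality and the strong maximum principle, all up to the boundary. (The last three follow from their interior versions by flattening the boundary and reflecting.) The edges of $\Omega$ have codimension two, and hence zero capacity. For a bounded function in $H^1_{\rm loc}(\overline\Omega)$ it is therefore enough to check the differential and boundary inequalities away from the edges. A time-independent lower solution $\uv$ is \emph{strict} if $\Delta\uv+f(\uv)>0$ almost everywhere. Let $\Omega_L=\Omega\cap\{x_1<L\}$.

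\begin{lemma}[Sliding]\label{lem:slide}
Let $v>0$ be a steady state in $\Omega$ and let $L\le\infty$. Let $(\uv_\lambda)_{0\le\lambda\le1}$ be a continuous path of bounded continuous functions on $\overline{\Omega_L}$. Suppose that their positive parts vanish outside a fixed compact set, that $\uv_\lambda<v$ on $\{x_1=L\}$, and that $\uv_0\le v$. Then either $\uv_\lambda<v$ for all $\lambda$, or there are $\lambda$ and $X$ such that $\uv_\lambda\le v$, $\uv_\lambda(X)=v(X)$, and $\uv_\lambda$ is not a strict lower solution in any neighbourhood of $X$.
\end{lemma}

\begin{proof}
Take the first $\lambda$ at which there is contact, and apply the strong maximum principle to $v-\uv_\lambda$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $H_j$ be nonincreasing profiles, taking values in a compact subset of $(0,\infty)$ and converging almost everywhere to the profile of $\Omega$. Let $u_j$ be solutions in the corresponding domains $\Omega_j$, with initial data in $[0,1]$ converging almost everywhere to $\1_{x_1\ge0}$. Then $u_j\to u$ locally uniformly in $(0,\infty)\times\Omega$.
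\end{lemma}

\begin{proof}
By interior estimates, a subsequence converges locally uniformly. Testing the equation with $u_j$ times a cut-off bounds $\1_{\Omega_j}\nabla u_j$ in $L^2_{\rm loc}([0,\infty)\times\R^d)$. We may therefore pass to the limit in the weak formulation, with test functions in $C_c^\infty([0,\infty)\times\R^d)$. Since $\Omega$ is Lipschitz these are dense, and the limit is $u$ by uniqueness.
\end{proof}

\subsection{Monotonicity in the domain}

\begin{lemma}\label{lem:mono}
The solution $u$ is nondecreasing in $x_1$ and nonincreasing in $r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cont}, we may suppose that $H$ is smooth, nonincreasing, and constant outside a compact set. We may also take the initial condition to be a smooth nondecreasing function of $x_1$, which passes from $0$ to $1$ on an interval where $H$ is constant. Then $u$ is smooth up to the boundary and up to $t=0$. The functions $F=\partial_1u$ and $G=-\partial_ru$ satisfy
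\[
\partial_tF=\Delta F+f'(u)F,\qquad\partial_tG=\Delta G-\frac{d-2}{r^2}G+f'(u)G,
\]
with $G=0$ on the axis and $G=|H'|F$ on $\partial\Omega$. Let $I(t)=\frac12\int_\Omega(F_-^2+G_-^2)$, so that $I(0)=0$. Integrating by parts,
\[
I'\le CI-\int_\Omega\big(|\nabla F_-|^2+|\nabla G_-|^2\big)+\int_{\partial\Omega}\big(\1_{F<0}F\partial_nF+\1_{G<0}G\partial_nG\big).
\]
At boundary points where $F\ge0$ we have $G\ge0$, and the last integrand vanishes. Where $F<0$ we have $G\le0$, and it equals $\frac12\partial_n|\nabla u|^2$. Since $\partial_nu=0$, this is, up to sign, the second fundamental form evaluated at $\nabla u$. It is therefore at most $C|\nabla u|^2=C(F_-^2+G_-^2)$. The trace inequality now gives $I'\le CI$, so $I\equiv0$.
\end{proof}

\begin{proposition}\label{prop:compare}
If $a<b'<b$, then $u_{a,b}\le u_{a,b'}$ in $\Omega_{a,b'}$. If $0<\delta<a$, then
\[
u_{a-\delta,b-\delta}(t,x_1,r)\le u_{a,b}(t,x_1,r+\delta)\qquad\text{in }\Omega_{a-\delta,b-\delta}.
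\]
\end{proposition}

\begin{proof}
Since $\partial_ru_{a,b}\le0$, the restriction of $u_{a,b}$ to $\Omega_{a,b'}$ is a lower solution. This proves the first claim. The function $\tilde u(t,x_1,r)=u_{a,b}(t,x_1,r+\delta)$ satisfies the boundary condition in $\Omega_{a-\delta,b-\delta}$, and for $r>0$
\[
\partial_t\tilde u-\Delta\tilde u-f(\tilde u)=(d-2)\Big(\frac1{r+\delta}-\frac1r\Big)\partial_r\tilde u\ge0 .
\]
Test this against $\varphi\ge0$ on $\{r>\eta\}$. The boundary term $-\int_{r=\eta}\varphi\,\partial_r\tilde u$ is nonnegative, so letting $\eta\to0$ shows that $\tilde u$ is a weak upper solution.
\end{proof}

\subsection{The threshold (proof of Theorem~\ref{thm:threshold})}

Since $\int_0^1f>0$, for small $\eta>0$ there is a continuous, compactly supported $\psi:\R\to[0,1)$ with $\psi''+f(\psi)=\eta$ on the interval $\{\psi>0\}$ and $\max\psi>u_*$.

\begin{lemma}\label{lem:criterion}
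If at some time $u$ lies above a translate $\psi(x_1-c)$ supported inside the wide cylinder, then there is invasion.
\end{lemma}

\begin{proof}
The solution started from this lower solution increases to a steady state $v\le\liminf_{t\to\infty}u$. Sliding $\psi$ to the left shows that $v\ge\max\psi$ on a half-cylinder. By Lemma~\ref{lem:mono}, $\liminf_{t\to\infty}u\ge\max\psi$ everywhere. Any limit of time translates of $u$ is then an entire solution bounded below by $\max\psi>u_*$. It equals $1$, by comparison with the equation $\dot u=f(u)$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
If there is no invasion, then there is blocking.
\end{proposition}

\begin{proof}
Let $W(u)=-\int_0^uf$. Then $W\ge W(1)$ on $[0,1]$ and $W>0$ on $(0,u_*]$. For a radial function $V$ with values in $[0,1]$ on the ball $\mathcal B\subset\R^{d-1}$ of radius $b$, put $e(V)=\int_{\mathcal B}\big(\frac12|\nabla V|^2+W(V)\big)$.

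Suppose first that $V\not\equiv1$ is a radial steady state in $\mathcal B$, with Neumann boundary condition. Then $\min V\le u_*$. The quantity $\frac12V'^2-W(V)$ is nonincreasing in $r$, so $W(V(b))\ge W(\min V)\ge0$. Integrating the derivative of $r^{d-1}(\frac12V'^2-W(V))$ gives
\[
(d-1)\,e(V)=\int_{\mathcal B}|\nabla V|^2+(d-1)|\mathcal B|\,W(V(b)).
\]
Hence $e(V)>0$ unless $V\equiv0$. Now $e$ decreases strictly along nonconstant orbits of the flow in $\mathcal B$, and the limit points of an orbit are steady states. It follows that the solution in $\mathcal B$ started from any radial $V\not\equiv0$ with $e(V)\le0$ converges uniformly to $1$.

Assume that there is no invasion, and fix $\delta\in(0,u_*)$. We claim that there are $l,c>0$ such that
\begin{equation}\label{claim}
t\ge1,\quad x_1\le-l,\quad u(t,x_1,0)\ge\delta\qquad\Longrightarrow\qquad e\big(u(t,x_1,\cdot)\big)\ge c .
\end{equation}
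If not, there are $t_j\ge1$ and $y_j\to-\infty$ such that $u(t_j,y_j,\cdot)$ converges in $C^1$ to some $V\not\equiv0$ with $e(V)\le0$. A subsequence of $u(t_j+t,x_1+y_j/2,r)$ converges to a solution in the straight cylinder. By Lemma~\ref{lem:mono} its initial condition is at least $V$, so it converges uniformly to $1$. Lemma~\ref{lem:criterion} then gives invasion, which is a contradiction.

The equation is the gradient flow, on $\1_{x_1\ge0}+L^2(\Omega)$, of
\[
\mathcal E=\int_\Omega\Big(\tfrac12|\nabla u|^2+W(u)-W(1)\1_{x_1\ge0}\Big),
\]
so $\mathcal E(t)\le\mathcal E(1)<\infty$ for $t\ge1$. The region $x_1\ge0$ makes a nonnegative contribution to $\mathcal E$. So do the sections with $x_1\le-l$ and $u(t,x_1,0)<\delta$, by Lemma~\ref{lem:mono}. The contribution of $-l<x_1<0$ is bounded below. By \eqref{claim}, the set $\{x_1\le-l:u(t,x_1,0)\ge\delta\}$ has measure bounded uniformly in $t\ge1$. By Lemma~\ref{lem:mono} it is empty or an interval ending at $-l$. Thus $u<\delta$ for all $t\ge1$ once $x_1$ is sufficiently negative. For $t\le1$ we use the upper solution $e^{x_1+Ct}$.
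\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Fix $b$, and let $S$ be the set of $a\in(0,b]$ for which there is invasion. By Lemma~\ref{lem:criterion}, $b\in S$. If $a\in S$, then at some time $u$ is strictly above a translate of $\psi$ supported far to the left. This persists for nearby $a$, by Lemma~\ref{lem:cont} and boundary regularity in the wide cylinder. So $S$ is open in $(0,b]$.

By Proposition~\ref{prop:compare} and Lemma~\ref{lem:mono}, invasion for $(a,b)$ implies invasion for $(a,b')$ whenever $a<b'<b$, and invasion for $(a-\delta,b-\delta)$ implies invasion for $(a,b)$. Together these show that $a-\delta\in S$ implies $a\in S$. Hence $S=(a_c,b]$ for some $a_c\in[0,b)$. The same two implications give \eqref{lip}, and Proposition~\ref{prop:dichotomy} gives blocking for $a\le a_c$.
\end{proof}

\section{Asymptotics of the critical aperture}\label{sec:asymptotics}

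In this section $\rho$ is large, and we set
\[
L=6\log\rho,\qquad\Lambda=(\log\rho)^2 .
\]
A quantity is \emph{negligible} if it is $O(\rho^{-10})$. We divide $\partial\Omega$ into the \emph{inner wall} $\{r=a,\ x_1>0\}$, the \emph{outer wall} $\{r=b\}$, and the \emph{face} which joins them. The face lies on a cone with vertex $O=(a\cot\alpha,0)$, and $\Omega$ is star-shaped with respect to $O$.

\subsection{A spherical profile}

Let $U(z)=1/(1+e^{-z})$. Then
\[
U'=U(1-U)=e^{-z}U^2,\qquad U''+f(U)=\gamma U',\qquad f'(U)=-1+6U'+O(\gamma).
\]
The operator $\cL_1=\partial_z^2-1+6U'$ annihilates $U'$. The function
\[
U_1(z)=U'(z)\int_0^z\frac1{U'(t)^2}\int_{-\infty}^t\tau U'(\tau)^2\,d\tau\,dt
\]
solves $\cL_1U_1=zU'$. Because $\int_\R\tau U'(\tau)^2d\tau=0$, both $U_1$ and its first two derivatives are $O((1+z^2)U')$. Let $T$ be smooth and nondecreasing, with uniformly bounded derivatives, equal to the identity on $[-3\Lambda,3\Lambda]$ and locally constant outside $[-4\Lambda,4\Lambda]$. Set
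\[
Q=\Big(U+\frac\gamma\rho U_1\Big)\circ T,\qquad q_0=\rho^{-5/2}+\rho^{-4}(1+r-b)_+^3 .
\]
Then $0<Q<1$ and $Q'\ge0$. For $|z|\le3\Lambda$, both $Q-U$ and $Q'-U'$ are $O(\gamma U')$. Also $\partial_nq_0\ge0$ on $\partial\Omega$, and $\partial_nq_0=3\rho^{-4}$ on the outer wall.

Given a point $P=(P_1,0)$ on the axis and a radius $R\ge\rho/2$, we write
\[
z=R-|x-P|,\qquad\cL=\Delta-1+6U'(z).
\]

\begin{lemma}\label{lem:interior}
Fix $\delta>0$. Suppose that $\pm(\rho-R)\ge\delta$, and let $v=Q(z)+\Pi\pm q_0$, where $|\Pi|\le1$. For large $\rho$,
\[
\pm\big(\Delta v+f(v)\big)\le\pm\cL\Pi+C\big(\gamma|\Pi|+\Pi^2\big)-\tfrac12\rho^{-5/2}.
\]
\end{lemma}

\begin{proof}
For $|z|\le3\Lambda$,
\begin{align*}
\Delta Q+f(Q)&=\Big(\gamma-\frac{d-1}{R-z}+\frac{\gamma z}\rho\Big)U'+O(\rho^{-3})\\
&=\gamma\Big(1-\frac\rho R\Big)\Big(1+\frac z\rho+\frac zR\Big)U'+O(\rho^{-3}),
\end{align*}
and for $|z|\geq 3\Lambda$ the left side is negligible. Hence $\pm(\Delta Q+f(Q))\le-c\delta\rho^{-2}U'+O(\rho^{-3})$ everywhere. Now expand $f(v)$ about $Q$. The contribution of $q_0$ is $(6U'-1+o(1))\rho^{-5/2}$, and $6U'\rho^{-5/2}$ is absorbed by $c\delta\rho^{-2}U'$.
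\end{proof}

\begin{lemma}\label{lem:steady}
There is a steady state $v$ with $0<v\le\liminf_{t\to\infty}u$ and $v\ge1-2\rho^{-3}$ on $\{x_1\ge L\}$. If $v\ge Q(R-|x-O|)-q_0$ in $\Omega_L$ for some $R\ge\rho+\delta$, then there is invasion.
\end{lemma}

\begin{proof}
The function $(U(x_1-3\log\rho)-\rho^{-3})_+$ vanishes for $x_1\le0$, and it is a lower solution because $U''+f(U-\rho^{-3})=\gamma U'+(1-6U'+o(1))\rho^{-3}>0$. The solution started from it increases to the required $v$.

By Lemma~\ref{lem:interior} and star-shapedness, $Q(R-|x-O|)-q_0$ is a strict lower solution for every $R\ge\rho+\delta$. It lies below $v$ on $\{x_1=L\}$. Letting $R\to\infty$ in Lemma~\ref{lem:slide} gives $\inf v>u_*$, and so $v\equiv1$.
\end{proof}

\subsection{The correction near the edge}\label{sec:edge}

We work in the $(x_1,r)$ plane, with Laplacian $\Delta_2$, in which the edge of the opening is the point $E=(0,a)$. Introduce Cartesian and polar coordinates centred at $E$ by
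\[
y=-x_1\cos\alpha+(r-a)\sin\alpha=\xi\cos\varphi,\qquad s=-x_1\sin\alpha-(r-a)\cos\alpha=\xi\sin\varphi .
\]
Near $E$ the domain is the wedge $\mathcal K=\{0<\varphi<\pi+\alpha\}$. The face is $\varphi=0$ and the inner wall is $\varphi=\pi+\alpha$. Let $\zeta$ be the distance to $\partial\mathcal K$. It is locally $C^{1,1}$ away from $E$, it equals $s$ when $y\ge0$, and $\Delta_2\zeta=\xi^{-1}\1_{\pi/2<\varphi<\pi/2+\alpha}\ge0$. If $\varphi\ge\pi$, then $\zeta\le|y|$. Let $\chi$ be a smooth cut-off, depending only on $\xi$, which is $1$ for $\xi\le\Lambda$ and $0$ for $\xi\ge2\Lambda$. Put $N=\Omega_L\cap\{\xi\le2\Lambda\}$.

The next lemma describes the diffracted wave. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:wedge}
There is a continuous $w\in H^1_{\rm loc}(\overline{\mathcal K})$, smooth away from $E$, such that $\Delta_2w=w$ in $\mathcal K$, $\partial_nw=0$ on the face, and $\partial_nw=e^y\sin\alpha$ on the inner wall. It has the following properties.
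\begin{enumerate}
\item $|w-e^y\1_{\varphi>\pi}|\le e^{-\xi}$. Hence $|w|\le2e^{-\max(\zeta,|y|)}$, and $|\nabla w|\le Ce^{-\max(\zeta,|y|)}$ for $\xi\ge1$.
\item $\xi^{1/2}e^\xi w$ is bounded for $\varphi\le\pi/2$, and tends to $A_\alpha/(6\sqrt{2\pi})$ as $\xi\to\infty$ and $\varphi\to0$.
\end{enumerate}
\end{lemma}

Until the end of Section~\ref{sec:inv} we assume that
\[
\ell:=\frac a{\sin\alpha}=\rho+O(\log\rho),\qquad b\ge a+200\log\rho .
\]
We describe spheres by a tilt $\theta\in[0,\rho^{-2/5}]$ and an offset $h$, setting $P=O+(\rho\theta/\sin\alpha,0)$ and $R=h+|E-P|$. In the coordinates $(s,y)$, the centre is $P=(-\rho\theta,-\ell-\rho\theta\cot\alpha)$. Therefore
\begin{equation}\label{radius}
R=h+\ell+\rho\theta\cot\alpha+\tfrac12\rho\theta^2+o(1),
\end{equation}
and in $N$
\begin{equation}\label{geom}
|z-(h-y)|+|\nabla z+\nabla y|+|\Delta z|\le C\Lambda^2(\theta+\rho^{-1}).
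\end{equation}
On the face, $\partial_nz=\rho\theta/|x-P|\ge0$, which is $(1+o(1))\theta$ in $N$.

Given a large constant $M$, call $(\theta,h)$ \emph{admissible} if
\[
M\le h\le\tfrac35\log\rho,\qquad0\le\theta\le\min\big(\rho^{-2/5},\,2A_\alpha e^{-2h}\big).
\]
In that case $\gamma$ and the right side of \eqref{geom} are $O(e^{-h})$. In this subsection and the next, $o(\cdot)$ refers to the limit $M\to\infty$, uniformly over admissible parameters.

Put $\sigma=h^{-1/2}$. The correction will be built from
\begin{gather*}
G(\zeta)=\frac{A_\alpha\sigma}{6\sqrt{2\pi}}e^{-\sigma^2\zeta^2/2},\qquad B(\zeta)=-12\int_\zeta^\infty(t-\zeta)G(t)\,dt,\qquad\Psi(z)=6(U+zU').
\end{gather*}
Direct calculation gives
\begin{equation}\label{identities}
B''=-12G,\qquad B'(0)=A_\alpha,\qquad\cL_1\Psi=12U'-6U^2 .
\end{equation}
Errors will be absorbed using the weights
\[
p(\zeta)=\sigma e^{-\sigma\zeta}+e^{-\zeta/2},\qquad\widehat p(\zeta)=\sigma^{-1}e^{-\sigma\zeta}+4e^{-\zeta/2},\qquad\omega(z)=\frac{e^{z/16}}{1+e^{(z-h)/16}} .
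\]
Note that $\widehat p\,''=p$ and $\widehat p\,'(0)=-3$, and that $\omega$ is within a factor $2$ of $e^{\min(z,h)/16}$. Define
\begin{align*}
\phi&=e^h(a/r)^{(d-2)/2}\,w+G(\zeta)\Psi(z)+B(\zeta)U'(z),\\
q&=p(\zeta)\omega(z)-12\,\widehat p(\zeta)U'(z).
\end{align*}
The first term of $\phi$ restores the boundary condition on the inner wall. The second responds to the diffracted wave as it crosses the interface. The third bends the interface, and this bending is the source of the tilt.

\begin{lemma}\label{lem:key}
Let $Y=(p+|p'|\Delta_2\zeta)\,\omega$. For large $M$ and admissible $(\theta,h)$, the following hold in $N$.
\begin{enumerate}
\item $|\phi|+|q|\le C\min(e^h,\,e^{15h/16}p\omega)$.
\item $\cL\phi=o(Y)$ and $\cL q\le-Y/2$.
\item On the face, $\partial_n\phi=-A_\alpha U'+o(\omega)$ and $\partial_nq\ge\omega/4-36U'$.
\item On the inner wall, $e^{2h}\partial_nQ+\partial_n\phi=o(\omega)$ and $\partial_nq\ge\omega/4$.
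\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Basic bounds.} By \eqref{geom}, $\omega\ge ce^{(h-y_+)/16}$. Lemma~\ref{lem:wedge} therefore gives
\begin{equation}\label{wbound}
|w|\le Ce^{-h/16}p\omega .
\end{equation}
For $g\in\{G,B,\widehat p\}$ and $k\in\{\Psi,U'\}$ we have
\begin{equation}\label{gk}
|g|\le Chp,\qquad|g'|\le Ch|p'|,\qquad|k|+|k'|\le\begin{cases}C\omega&\text{everywhere},\\Ce^{-h/16}\omega&\text{if }y\le0.\end{cases}
\end{equation}
Since $p\le2$ and $\omega\le e^{h/16}$, these bounds give the first assertion.

\emph{The interior.} For any $g(\zeta)$ and $k(z)$,
\begin{equation}\label{product}
\Delta(gk)=g''k+gk''+2g'k'\,\nabla\zeta\cdot\nabla z+g'k\,\Delta\zeta+gk'\Delta z,
\end{equation}
and $\Delta\zeta=\Delta_2\zeta+O(\gamma)$. Where $y>0$, the quantities $\nabla\zeta\cdot\nabla z$, $\Delta\zeta$ and $\Delta z$ are $O(e^{-h})$. Where $y\le0$, we can use the last bound in \eqref{gk}. For the pairs in \eqref{gk} we obtain
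\begin{equation}\label{Lgk}
\cL(gk)=g''k+g\,\cL_1k+o(Y).
\end{equation}

We have $|p'|\le p/2$, $p''\le p/4$, $|\omega'|\le\omega/16$ and $|\omega''|\le\omega/256$. Since $p'<0$, \eqref{product} gives
\[
\Delta(p\omega)\le\big((9/16)^2+o(1)\big)p\omega-|p'|\,\omega\,\Delta_2\zeta .
\]
Moreover $6U'\omega\le12U'+\omega/10$, because $\omega>2$ implies $6U'<1/10$. By \eqref{Lgk}, $\cL(\widehat pU')=pU'+o(Y)$. Combining these facts gives $\cL q\le-Y/2$.

The factor $(a/r)^{(d-2)/2}=1+O(e^{-h})$ removes the first order term from the Laplacian:
\[
\Delta\big((a/r)^{(d-2)/2}w\big)=(a/r)^{(d-2)/2}\big(1+O(\gamma^2)\big)w .
\]
Also $|G''\Psi|\le C\sigma^2p\omega$, and $e^hU'=(1+O(e^{-h}))e^yU^2$. Using \eqref{identities}, \eqref{wbound} and \eqref{Lgk}, we find
\begin{equation}\label{Lphi}
\cL\phi=6U^2\Big(\big(1+O(e^{-h})\big)e^yw-G\Big)+o(Y).
\end{equation}
For $y\ge0$, the Cauchy--Schwarz inequality gives $\xi\ge2\sigma s+(1-4\sigma^2)y$, that is,
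\begin{equation}\label{CS}
\xi-y\ge2\sigma\zeta-4y/h .
\end{equation}
With the first part of Lemma~\ref{lem:wedge}, this shows that $e^y|w|\le Ce^{-\sigma\zeta}\max(1,e^{-z})$ throughout $N$. Hence
\[
U^2\big(e^y|w|+G\big)\le C\sigma^{-1}p\,\min(1,e^z).
\]
The right side is always at most $C\sigma^{-1}p\omega$, which disposes of the $O(e^{-h})$ term in \eqref{Lphi}. When $|z|\ge h^{1/4}$ it is $o(p\omega)$.

Now suppose that $|z|\le h^{1/4}$, so that $y=h+O(h^{1/4})$ and $\zeta=s$. By \eqref{CS} and the second part of Lemma~\ref{lem:wedge}, both $e^y|w|$ and $G$ are at most $C\sigma e^{-2\sigma s}$. On any range $\sigma s\le K$, with $K$ fixed, we have $\xi\sim h$, $\varphi\to0$ and $\xi-y=\sigma^2s^2/2+o(1)$. There $e^yw=(1+o(1))G$. Taking $K$ large, we conclude that $|e^yw-G|=o(\sigma e^{-\sigma s})=o(p)$. Since $U^2\le C\omega$, this proves that $\cL\phi=o(Y)$.

\emph{The boundary.} On both the face and the inner wall, $\zeta=0$ and $\partial_n\zeta=-1$. Differentiating the factor $(a/r)^{(d-2)/2}$ contributes $O(e^h\gamma|w|)=o(\omega)$ to $\partial_n\phi$. On the face, $\partial_nw=0$ and $\partial_nz=O(e^{-h})$. The third assertion then follows from $G'(0)=0$, $B'(0)=A_\alpha$, $p'(0)\le-\frac12$ and $\widehat p\,'(0)=-3$.

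On the inner wall $y\le0$, so the terms in \eqref{gk} contribute $o(\omega)$. Moreover
\[
e^{2h}\partial_nQ=-\big(1+O(e^{-h})\big)e^{h+y}\sin\alpha=-e^h\partial_nw+O(1),
\]
and $O(1)=o(\omega)$ here. Finally, $\partial_n(p\omega)\ge\big(\frac12-\frac{1+\sigma}{16}\big)\omega$. This proves the last assertion.
\end{proof}

\subsection{The upper and lower solutions}

Fix $\delta\in(0,A_\alpha/100)$ with $\delta<1/10$. For $\tau\in[0,1]$, define on $\Omega_L$
\[
v^\pm=Q(z)+\Pi^\pm\pm q_0,\qquad\Pi^\pm=\tau e^{-2h}\chi\,(\phi\pm\delta q).
\]

\begin{proposition}\label{prop:barriers}
For all sufficiently large $M$, and then for large $\rho$, the following hold for admissible $(\theta,h)$.
\begin{enumerate}
\item If $\tau=1$, $R\le\rho-\delta$ and $\theta\ge(A_\alpha+36\delta)e^{-2h}$, then $v^+$ is an upper solution, and $v^+\ge1$ on $\{x_1=L\}$.
\item If $R\ge\rho+\delta$ and $\theta\le\tau(A_\alpha-36\delta)e^{-2h}$, then $v^-$ is a strict lower solution wherever it is positive, and $v^-\le1-q_0/2$ on $\{x_1=L\}$.
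\end{enumerate}
\end{proposition}

\begin{proof}
At points of $N$ with $\xi\ge\Lambda$, either $\zeta\ge\Lambda/2$ or $y\ge\Lambda/2$. Since $\sigma\ge(\log\rho)^{-1/2}$, the functions $\phi$, $q$ and their gradients are negligible there, and so are the errors caused by the cut-off. By the first part of Lemma~\ref{lem:key},
\[
\gamma|\Pi^\pm|+|\Pi^\pm|^2\le Ce^{-h}|\Pi^\pm|=o(\tau\chi e^{-2h}Y).
\]
The interior inequalities now follow from Lemma~\ref{lem:interior} and the second part of Lemma~\ref{lem:key}.

On the part of the face where $\chi=1$, the third part of Lemma~\ref{lem:key} gives
\[
\pm\partial_nv^\pm\ge\pm\big(\theta-\tau(A_\alpha\pm36\delta)e^{-2h}\big)U'+\tau e^{-2h}\big(\delta/4-o(1)\big)\omega\ge0 .
\]
On the rest of the face $v^-<0$. For $v^+$ the inequality persists there, because $\partial_n\chi=0$ and $\partial_nQ\ge0$. On the inner wall $\chi=1$ and $\partial_nQ\le0$, and the required signs follow from
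\[
\partial_nv^\pm=(1-\tau)\partial_nQ+\tau e^{-2h}\big(o(\omega)\pm\delta\partial_nq\big).
\]
On the outer wall $z\le-199\log\rho$. Here $\nabla Q$ and $\nabla\Pi^\pm$ are negligible, and are dominated by $\partial_nq_0$.

It remains to consider the section $x_1=L$, on which $y\le0$. Since $P_1\ge0$, we have
\begin{equation}\label{section}
|E-P|^2-|x-P|^2\ge a^2-r^2-L^2\qquad\text{for }0\le x_1\le L .
\end{equation}
At points of the section with $\xi\ge\Lambda$ this gives $z\ge c\Lambda$, so $1-Q$ and $\Pi^\pm$ are negligible. Suppose instead that $\xi\le\Lambda$. If $\varphi\le\pi$, then $L=-y\cos\alpha-s\sin\alpha\le|y|$. So, whatever the value of $\varphi$, Lemma~\ref{lem:wedge} gives $|e^y-w|\le2e^{-L}=2\rho^{-6}$. As $1-Q=(1+O(e^{-h}))e^{y-h}$, we deduce from \eqref{wbound} and \eqref{gk} that
\[
Q+e^{-2h}\phi=1+o(e^{-2h}p\omega)+O(\rho^{-6}),\qquad q\ge p\omega/2 .
\]
Together with $Q<1$, this gives both claims on the section.
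\end{proof}

The conditions of Proposition~\ref{prop:barriers}, combined with \eqref{radius}, lead us to define
\[
m(\theta)=\frac12\log\frac{A_\alpha}\theta+\rho\theta\cot\alpha+\frac12\rho\theta^2,\qquad\ell_*=\rho-\min_{\theta>0}m(\theta).
\]
If $\alpha=\pi/2$, the minimiser is $\theta_*=(2\rho)^{-1/2}$. As $A_{\pi/2}=4/\sqrt3$, the minimum is $\frac14\log(32e\rho/3)$. If $\alpha<\pi/2$, then $\theta_*\sim\tan\alpha/(2\rho)$, and the minimum is $\frac12\log(2eA_\alpha\rho\cot\alpha)+o(1)$.

By Theorem~\ref{thm:threshold}, it is enough for Theorem~\ref{thm:main} to prove the following, for each fixed $\delta'>0$ and large $\rho$: there is no invasion when $\ell=\ell_*-\delta'$, and there is invasion when $\ell=\ell_*+\delta'$. For these values of $\ell$, the hypothesis on $R_0$ implies $b\ge a+200\log\rho$. We choose $\delta$ so small that
\begin{equation}\label{delta}
3\delta+\frac12\Big|\log\Big(1\pm\frac{36\delta}{A_\alpha}\Big)\Big|<\delta' ,
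\end{equation}
and then fix $M\geq10^4$ large. From here on, $o(1)$ refers to $\rho\to\infty$.

\subsection{Blocking (proof of the lower bound in Theorem~\ref{thm:main})}\label{sec:block}

Let $\ell=\ell_*-\delta'$, $\theta=\theta_*$ and $h_0=\frac12\log\big((A_\alpha+36\delta)/\theta_*\big)$. By \eqref{radius} and \eqref{delta}, the first part of Proposition~\ref{prop:barriers} applies for every $h\in[h_0,h_0+\delta]$. Write $v^+_h$ for the resulting upper solution. Since $h_0\to\infty$, we have, uniformly in $\Omega_L$,
\[
v_h^+=U(z)+O(e^{-h}),\qquad\partial_hv_h^+=U'(z)+o(1).
\]
By \eqref{section}, $z\ge h-o(1)$ for $0\le x_1\le L$. So $v^+_{h_0}+\eta\ge\1_{x_1\ge0}$ for some $\eta=O(e^{-h_0})$. We absorb $\eta$ by the device of Fife and McLeod \cite{FM}, setting
\[
\ov(t)=v^+_{h(t)}+\eta e^{-t/4},\qquad h(t)=h_0+24\eta(1-e^{-t/4}).
\]
For large $\rho$ we have $h(t)\le h_0+\delta$, and
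\[
\partial_t\ov-\Delta\ov-f(\ov)\ge\eta e^{-t/4}\Big(6U'-\tfrac14+(1-6U')-o(1)\Big)>0 .
\]
Also $\partial_n\ov\ge0$, and $\ov\ge1$ on $\{x_1=L\}$. Hence $u\le\ov\le U(z)+o(1)$ in $\Omega_L$ at all times, and there is no invasion. \qed

\begin{remark}
This also gives a bound of the kind in Theorem~\ref{thm:EGL}. Let $\alpha=\pi/2$, and fix $R_0>\rho_*$ and $k\ge1$. On $\{x_1<0,\ |x|\ge\rho+3\}$ we have just shown that $u\le1/10$, so that $f(u)\le-u/2$. For suitable constants, $e^{(\rho+3-|x|)/2}+e^{-c\rho}(C+(1+r-b)_+^3)$ is an upper solution of the corresponding linear problem in this region. Proposition~\ref{prop:compare} extends the bound to smaller apertures. In the original variables: for any $\delta'>0$ and small $\epsilon$, if $r_0\le r_c-\delta'\epsilon$, then $u^\epsilon(t,x)\le\epsilon^k$ whenever $t\geq0$, $x_1<0$ and $|x|\ge\rho_*+3k\epsilon|\log\epsilon|$.
\end{remark}

\subsection{Invasion (proof of the upper bound in Theorem~\ref{thm:main})}\label{sec:inv}

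We shall slide lower solutions out through the opening. Proposition~\ref{prop:barriers} applies only once the interface is well past the edge. To get it there we use a cruder correction.

\begin{lemma}\label{lem:crude}
Fix $\kappa\in(0,1/100]$, and let $k(z)$ be either $1$ or $U(-\kappa z)$. Let $\tilde s$ be an affine function of $(x_1,r)$ with $|\nabla\tilde s|=1$. Suppose that $\nabla\tilde s\cdot\nabla z$, $\Delta\tilde s$ and $\Delta z$ are $o(1)$ in $N$. Then, in $N$, the function
\[
J=e^{-\kappa\tilde s}\big(k(z)-6\kappa^{-2}U'(z)\big)
\]
satisfies $\cL J\le-\frac12e^{-\kappa\tilde s}k$ and $|J|+|\nabla J|\le Ce^{-\kappa\tilde s}k$.
\end{lemma}

\begin{proof}
We have $U'\le k\le1$, $|k'|\le\kappa k$ and $|k''|\le\kappa^2k$. Therefore
\[
e^{\kappa\tilde s}\cL J\le\big(2\kappa^2-1+o(1)\big)k+6U'k-6U'\le-k/2 .\qedhere
\]
\end{proof}

Let $\ell=\ell_*+\delta'$, and let $v$ be the steady state of Lemma~\ref{lem:steady}. All comparisons with $v$ are made in $\Omega_L$. In the first three steps the tilt is $\theta_1=\rho^{-2/5}$. By \eqref{radius}, $R\ge\rho+1$ for all $h\ge-L-1$.

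\medskip\noindent\emph{Step 1: reaching the edge.}
Consider $Q(z)-q_0$ with $h=-L$, and translate the sphere to the right along the axis. Each of the resulting functions is negative on the face and on the outer wall, where $z\le-L$. Each is a strict lower solution where it is positive, and lies below $v$ on $\{x_1=L\}$. For a large translation it is negative throughout $\Omega_L$. By Lemma~\ref{lem:slide}, $v\ge Q(z)-q_0$ when $h=-L$.

\medskip\noindent\emph{Step 2: passing the edge.}
Take $\tilde s=s$, $\kappa=1/100$ and $k=U(-\kappa z)$ in Lemma~\ref{lem:crude}, and set
\[
\uv_h=Q(z)-\rho^{-1/3}\chi J-q_0,\qquad-L-1\le h\le M+1 .
\]
In $\Omega_L$ we have $s\ge-L$, so $\rho^{-1/3}e^{-\kappa s}\le\rho^{-1/4}$. Thus $\uv_h\le Q+o(1)\chi U'-q_0$. It follows that $\uv_h<0$ for $z\le-L$, and that $\uv_h<v$ on $\{x_1=L\}$. Since
\begin{equation}\label{shift}
Q(z+1)-Q(z)\ge U'(z)/3\qquad\text{in }N,
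\end{equation}
Step 1 also gives $\uv_{-L-1}\le v$.

At points of $N$ with $z\ge-L$ and $\xi\ge\Lambda$, either $s\ge\Lambda/2$ or $z\ge\Lambda/3$, so the cut-off errors are negligible. By Lemmas~\ref{lem:interior} and~\ref{lem:crude}, $\uv_h$ satisfies the strict interior inequality where it is positive. On the inner wall, $\partial_ns=-\cos\alpha\le0$ and $\partial_nz\le-c$. As $k'<0$, we have $\partial_n(e^{-\kappa s}k)\ge0$, and so $\partial_n\uv_h\le(-c+o(1))U'<0$. On the face, where $z\ge-L$,
\[
\partial_n\uv_h\le2\theta_1U'-\rho^{-1/3}\big((\kappa-o(1))k-6\kappa^{-1}U'\big).
\]
Since $\theta_1=o(\rho^{-1/3})$, this is negative for $|z|\ge C_0$, where $C_0$ is an absolute constant.

We claim that $\uv_{M+1}\le v$ for large $\rho$. If not, Lemma~\ref{lem:slide} provides, along a sequence $\rho\to\infty$, a value of $h$ such that $\uv_h\le v$, with contact at a point $X$ of the closed face at which $|z|\le C_0$. At $X$ we have $y\ge0$ and $|h-y|\le C_0+1$. Since $h\le M+1$, both $h$ and $y(X)$ are bounded. Along a subsequence, $h\to h_\infty$ and $v$ converges locally uniformly on $\overline{\mathcal K}$ to a solution $V$ of
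\[
\Delta_2V+V(1-V)(2V-1)=0\ \text{ in }\mathcal K,\qquad\partial_nV=0\ \text{ on }\partial\mathcal K.
\]
We have $V\ge U(h_\infty-y)$, with equality at some point. But $U(h_\infty-y)$ is a lower solution of this problem, and is not a solution, because its normal derivative on the inner wall is negative. This contradicts the strong maximum principle.

\medskip\noindent\emph{Step 3: changing to the sharp lower solution.}
Let $h=M$, and let $z$ correspond to this value of $h$. We claim that, in $N$,
\begin{equation}\label{transition}
\phi-\delta q\le C_MU'(z)-\tfrac\delta2\,p\omega .
\end{equation}
Indeed, $|w|\le2e^{-|y|}\le C_MU'$, while $B\le0$ and $\widehat p\le C_M$. For $z\le M/2$ we have $G\Psi\le C_MU'$. For $z\ge M/2$ we have $G\Psi\le Cp\le\frac\delta2p\omega$, as $M$ is large. This proves \eqref{transition}.

Fix $\tau_0\in(0,1)$ with $\tau_0C_M\le1/3$, and consider $v^-$ with parameters $(\theta,h,\tau)=(\theta_1,M,\tau_0)$. By \eqref{transition}, $v^-<0$ where $z\le-3\log\rho$. Elsewhere $\omega\ge\rho^{-3/16}/2$, and \eqref{shift} gives
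\[
v^-\le Q(z+1)-c_M\rho^{-3/16}\chi e^{-\sigma\zeta}-q_0 .
\]
On the other hand, $\zeta\le s_++y_-$ and $k(z+1)\le Ce^{-\kappa y_-}$ in $N$, so that
\[
\uv_{M+1}\ge Q(z+1)-C\rho^{-1/4}\chi e^{-\kappa\zeta}-q_0 .
\]
As $\sigma=M^{-1/2}\le\kappa$, we conclude that $v^-\le\max(\uv_{M+1},0)\le v$ for large $\rho$.

\medskip\noindent\emph{Step 4: removing the tilt.}
Let
\[
h(\theta)=\min\Big(\frac12\log\frac{A_\alpha-36\delta}\theta,\ \frac35\log\rho\Big),\qquad h(0)=\frac35\log\rho .
\]
Starting from $(\theta_1,M,\tau_0)$, increase $\tau$ to $1$, and then increase $h$ to $h(\theta_1)$. Next decrease $\theta$ to $0$, keeping $h=h(\theta)$. Finally decrease $\tau$ to $0$. All along this path $(\theta,h)$ is admissible and $\theta\le\tau(A_\alpha-36\delta)e^{-2h}$.

We check that $R\ge\rho+\delta$. This is already known when $\theta=\theta_1$. When $h=h(\theta)<\frac35\log\rho$, \eqref{radius} and \eqref{delta} give
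\[
R=\ell+m(\theta)+\frac12\log\Big(1-\frac{36\delta}{A_\alpha}\Big)+o(1)\ge\rho+\delta .
\]
When $h=\frac35\log\rho$, it follows from $\ell\ge\rho-\frac12\log\rho-C$.

By Proposition~\ref{prop:barriers} and Lemma~\ref{lem:slide}, $v^-\le v$ along the whole path. At its end $P=O$ and $v^-=Q(R-|x-O|)-q_0$, so Lemma~\ref{lem:steady} gives invasion. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Narrower domains (proof of Theorem~\ref{thm:narrow})}\label{sec:narrow}

The case $R_0=\rho_*\sin\alpha$ follows from Theorem~\ref{thm:main} and \eqref{lip}, with $R_0'=R_0+200\epsilon|\log\epsilon|$. Suppose then that $R_0=\rho_*\sin\beta$ with $0<\beta<\alpha$.

\subsubsection*{A high step blocks}

Let $a=b-K$, where $K$ is a large constant, and put $h=\frac12K\sin\beta$. Take $R=\rho-1$, and choose $P_1>0$ so that $|E-P|=R-h$. In $N$,
\[
z=h+x_1\cos\beta+(a-r)\sin\beta+o(1),
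\]
and the gradient of the error is also $o(1)$. Apply Lemma~\ref{lem:crude} with
\[
\tilde s=-x_1\sin\beta+(a-r)\cos\beta,\qquad k=1,\qquad\kappa=\tfrac1{100}\min(\sin\beta,\cos\beta),
\]
and define $\ov=Q(z)+e^{-h/2}\chi J+q_0$ on $\Omega\cap\{x_1<0\}$. In this region $\tilde s\ge\max(-K,\,c\xi-2K)$. Hence $e^{-h/2-\kappa\tilde s}\le e^{-h/4}$, and the cut-off errors are negligible. For large $K$, it follows that $\ov\ge0$, and Lemmas~\ref{lem:interior} and~\ref{lem:crude} give the interior inequality.

Where $\chi=1$ we have $\partial_nJ=e^{-\kappa\tilde s}\big(-\kappa\,\partial_n\tilde s+O(U')\big)$. On the face, $\partial_n\tilde s=-\cos(\alpha-\beta)<0$ and $\partial_nz=\sin(\alpha-\beta)+o(1)$. Thus
\[
\partial_n\ov\ge\big(\tfrac12\sin(\alpha-\beta)-Ce^{-h/4}\big)U'>0 .
\]
On the outer wall, $\partial_n\tilde s=-\cos\beta$, $\tilde s\le|x_1|$ and $z=-h-|x_1|\cos\beta+o(1)$. Thus
\[
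\partial_n\ov\ge-3e^{-h-|x_1|\cos\beta}+\tfrac12\kappa\cos\beta\;e^{-h/2-\kappa|x_1|}>0 .
\]
On the rest of the outer wall, $\partial_nq_0$ dominates the other terms, which are negligible. On the opening $\{x_1=0,\ r\le a\}$, where $\chi=1$,
\[
1-Q\le2e^{-h-(a-r)\sin\beta}\le\tfrac12e^{-h/2-\kappa(a-r)}\le e^{-h/2}J,
\]
while on the rest of the opening $1-Q$ and $\chi J$ are negligible. So $\ov\ge1$ on the opening. By comparison, $u\le\ov$ for $x_1<0$ at all times. There is no invasion, and $R_0-r_c\le K\epsilon$.

\subsubsection*{A low step does not}

Suppose that, along a sequence $\rho\to\infty$, we have $b-a\to0$ and there is no invasion. Let $v$ be as in Lemma~\ref{lem:steady}. Take $R=2\rho$, and slide $Q(z)-q_0$ by moving $P$ from the far right to $O$. By Lemma~\ref{lem:steady}, this function cannot remain below $v$. It can fail to be a strict lower solution only on the face, at points where $|z|\le4\Lambda$. So Lemma~\ref{lem:slide} gives contact at such a point $X$.

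Centre the $(x_1,r)$ plane at $X$. The domains are uniformly Lipschitz and converge to a half-plane. Along a subsequence, $\nabla z$ converges locally uniformly to a unit vector $\mathbf m$, with $\mathbf m\cdot n=-\frac12\sin\beta<0$. Passing to a further subsequence, and using the Harnack inequality in the last two cases, we are in one of the following situations.
\begin{enumerate}
\item $z(X)\to z_0\in\R$. Then $v\to V$, where $\Delta_2V+V(1-V)(2V-1)=0$ and $V\ge U(z_0+\mathbf m\cdot x)$.
\item $z(X)\to-\infty$. Then $v/Q(z(X))\to V$, where $\Delta_2V=V$ and $V\ge e^{\mathbf m\cdot x}-c$ for some $c\in[0,1]$.
\item $z(X)\to+\infty$. Then $(1-v)/(1-v(X))\to V$, where $\Delta_2V=V$ and $V\le ce^{-\mathbf m\cdot x}+1-c$ for some $c\in[0,1]$.
\end{enumerate}
In each case $V$ satisfies the Neumann condition, and there is equality at the origin. The comparison function is a lower solution in the first two cases and an upper solution in the third, and in no case is it a solution. This contradicts the strong maximum principle. Hence $(R_0-r_c)/\epsilon$ is bounded away from zero. \qed

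\appendix
\section{Proof of Lemma~\ref{lem:wedge}}\label{app}

With $\mu$ as in \eqref{Aalpha}, and $I_\lambda$ the modified Bessel function, let
\[
\Phi=\mu\Big(I_0(\xi)+2\sum_{j\ge1}I_{j\mu}(\xi)\cos(j\mu\varphi)\Big),\qquad w=e^y-\Phi .
\]
The series converges locally uniformly, and so do its derivatives for $\xi>0$. Each term solves $\Delta_2\Phi=\Phi$ with zero normal derivative on $\partial\mathcal K$, and $\nabla\Phi=O(\xi^{\mu-1})$ near $E$. Since $\partial_ny=0$ on the face and $\partial_ny=\sin\alpha$ on the inner wall, $w$ has the stated regularity and solves the stated problem.

We now use Schl\"afli's formula \cite[10.32.4]{DLMF},
\[
I_\lambda(\xi)=\frac1\pi\int_0^\pi e^{\xi\cos t}\cos(\lambda t)\,dt-\frac{\sin(\lambda\pi)}\pi\int_0^\infty e^{-\xi\cosh t-\lambda t}\,dt .
\]
On substituting it into $\Phi$, the first integrals produce the cosine series of $e^{\xi\cos\varphi}\1_{\varphi<\pi}$ on $[0,\pi/\mu]$. The second are summed, in the sense of Abel, by means of
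\[
\sum_{j\ge1}e^{-jt}\sin(j\beta)=\frac{\sin\beta}{2(\cosh t-\cos\beta)} .
\]
For $\varphi\ne\pi$, the result is
\begin{equation}\label{sommerfeld}
w=e^y\1_{\varphi>\pi}+\frac\mu{2\pi}\int_0^\infty e^{-\xi\cosh t}\sum_\pm\frac{\sin(\mu(\pi\pm\varphi))}{\cosh(\mu t)-\cos(\mu(\pi\pm\varphi))}\,dt .
\end{equation}
For $0<\beta<2\pi$ we have $\int_0^\infty\sin\beta\,(\cosh t-\cos\beta)^{-1}dt=\pi-\beta$. The second term in \eqref{sommerfeld} is therefore at most $e^{-\xi}$ in absolute value. The bound on $|w|$ follows, because $\xi\ge\max(\zeta,|y|)$ everywhere and $-y\ge\zeta$ for $\varphi\ge\pi$. The bound on $|\nabla w|$ follows from local elliptic estimates.

For $\varphi\le\pi/2$, the sum in \eqref{sommerfeld} is bounded and continuous in $(t,\varphi)$, and it equals $2\cot(\mu\pi/2)$ at $t=\varphi=0$. By Laplace's method, $\xi^{1/2}e^\xi w$ is bounded, and as $\xi\to\infty$ and $\varphi\to0$ it tends to
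\[
\frac\mu{2\pi}\cdot2\cot\frac{\mu\pi}2\cdot\sqrt{\frac\pi2}=\frac{A_\alpha}{6\sqrt{2\pi}} .\tag*{\qed}
\]

\end{document}
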